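\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\sq}{\subseteq}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Scott's conjecture for right-angled Artin and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be any automorphism of a right-angled Coxeter group $G$, or an untwisted automorphism of a right-angled Artin group $G$. We show that the fixed subgroup of $\varphi$ has a presentation whose numbers of generators and relators are bounded in terms of $G$ alone. This answers a question of Fioravanti. We also determine the right-angled Artin groups all of whose automorphisms have finitely generated fixed subgroup.
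\end{abstract}

\maketitle

\section{Introduction}

For an automorphism $\varphi$ of a group $G$, write $\Fix\varphi=\{g\in G\mid\varphi(g)=g\}$. When $G$ is free of finite rank, Gersten showed that $\Fix\varphi$ is finitely generated \cite{Ger87}. Bestvina and Handel then proved Scott's conjecture that its rank is at most that of $G$, however complicated $\varphi$ may be \cite{BH92}. Bounds independent of $\varphi$ are also known for the Kurosh rank of fixed subgroups in free products \cite{CT94}, and for fixed subgroups in torsion-free hyperbolic and toral relatively hyperbolic groups \cite{Sho99,GL15}.

Large centralisers make the problem harder. Already $F_2\times\Z$ has automorphisms whose fixed subgroup is not finitely generated. Fioravanti proved that this does not happen for automorphisms of right-angled Coxeter groups, nor for untwisted automorphisms of right-angled Artin groups \cite{Fio24}. His generating sets depend on $\varphi$, and he asked whether the complexity of $\Fix\varphi$ can be bounded in terms of the ambient group, as in Scott's conjecture. We show that it can.

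\begin{thmintro}\label{thmintro}
Let $G$ be a right-angled Coxeter group or a right-angled Artin group. There are constants $C_d=C_d(G)$ with the following property. Let $\varphi$ be an automorphism of $G$, assumed untwisted in the Artin case. Then $\Fix\varphi$ has a classifying space with at most $C_d$ cells in each dimension $d$. In particular, $\Fix\varphi$ has a presentation with at most $C_1$ generators and $C_2$ relators.
\end{thmintro}

Here the \emph{untwisted} automorphisms of a right-angled Artin group $A_\G$ are the products of inversions, graph automorphisms, partial conjugations, and transvections $v\mapsto vw$ with $v,w$ non-adjacent \cite{CSV17}. Our constants are far from sharp, and we do not classify the groups $\Fix\varphi$ up to isomorphism.

Rodaro, Silva and Sykiotis \cite{RSS13} determined when all endomorphisms of $A_\G$ have finitely generated fixed subgroup. For automorphisms, they treated the case where $\G$ is a transitive forest. We prove Theorem~\ref{thmintro} for graph products of abelian groups (Theorem~\ref{thm:main}), and this settles the case of an arbitrary graph.

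\begin{corintro}\label{corintro}
The following are equivalent for a finite graph $\G$.
\begin{enumerate}
\item Every automorphism of $A_\G$ has finitely generated fixed subgroup.
\item The fixed subgroups of automorphisms of $A_\G$ have uniformly bounded rank.
\item There are no vertices $v,w\in\G$ with $\st(v)\subsetneq\st(w)$.
\end{enumerate}
\end{corintro}

The plan of the proof resembles that of Fioravanti's work on $\mathbb{R}$--trees with large arc-stabilisers \cite{Fio26}. There, the index estimates available for small actions are replaced by accessibility, that is, by a uniform bound on numbers of orbits. The bound is first applied to the basic pieces of the tree, its stable arcs, and finiteness properties are then passed along a graph of groups. Our argument has a similar shape for the actions of $\Fix\varphi$. Since this group varies with $\varphi$, we cannot quote the theorems of \cite{Fio26}, and our main task is to prove the required bound: \emph{$\Fix\varphi$ has boundedly many orbits of $\varphi$--invariant parabolic subgroups}. The role of stable arcs is played by the minimal invariant parabolic subgroups.

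We borrow two ideas. Invariant splittings over parabolic subgroups were used to study $\Fix\varphi$ in \cite{Fio24}, without a bound on the size of the induced graph of groups. Closure properties of families of invariant parabolic subgroups, like those of Lemma~\ref{lem:closure}, appear in \cite{HK18}.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. We deduce Theorem~\ref{thmintro} and Corollary~\ref{corintro} in Section~\ref{sec:raag}.

\section{Preliminaries}

\subsection{Graph products}

Throughout, $\G$ is a finite simplicial graph with $n$ vertices, and $G$ is the graph product over $\G$ of nontrivial finitely generated abelian groups $G_v$. A quantity is \emph{bounded} if it has an upper bound depending only on this graph product.

For a set of vertices $\Delta$, let $G_\Delta$ be the subgroup generated by the $G_v$ with $v\in\Delta$. Put $\Delta^\perp=\bigcap_{v\in\Delta}\lk(v)$, with $\emptyset^\perp=\G$. The graph $\G$ is a \emph{join} if $\G=\Delta\cup\Delta^\perp$ for a nonempty proper subset $\Delta$. The conjugates of $G_\Delta$ are the \emph{parabolic subgroups of type $\Delta$}. For the next lemma, see \cite[Section~3]{AM15}.

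\begin{lem}\label{lem:par}
\begin{enumerate}
\item If a parabolic subgroup of type $\Delta$ is contained in $G_\Lambda$, then $\Delta\sq\Lambda$ and it is conjugate to $G_\Delta$ by an element of $G_\Lambda$.
\item Any intersection of parabolic subgroups is parabolic.
\item The normaliser of $G_\Delta$ in $G$ is $G_\Delta\times G_{\Delta^\perp}$.
\end{enumerate}
\end{lem}

Thus the normaliser in $G$ of a parabolic subgroup $P$ splits canonically as $N(P)=P\times P^\perp$, and $N(P)$ is self-normalising. A parabolic subgroup of $P\times P^\perp$ is the product of its intersections with the two factors.

A self-normalising parabolic subgroup $N$ lies in at most one parabolic subgroup of each type. Indeed, if $N\leq Q\cap gQg^{-1}$, then part~(1) gives $q\in Q$ with $g^{-1}Ng=qNq^{-1}$. Hence $gq\in N$ and $g\in Q$.

The group $G$ is the free product of the subgroups $G_C$, where $C$ runs over the components of $\G$. These factors are freely indecomposable. By Kurosh's theorem, every automorphism permutes the conjugacy classes of those $G_C$ that are not infinite cyclic.

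\subsection{Persistent subgroups and splittings}

For an automorphism $\varphi$, let $\Inv(\varphi)$ be the set of parabolic subgroups $P$ with $\varphi(P)=P$. The group $\Fix\varphi$ acts on this set by conjugation.

\begin{defn}\label{defn:untw}
A parabolic subgroup $P$, or its type, is \emph{persistent} for $\varphi$ if $\varphi^i(P)$ is parabolic for all $i\in\Z$. We call $\varphi$ \emph{untwisted} if $\lk(v)$ is persistent for every $v\in\G$. We call $\varphi$ \emph{pure} if it is untwisted and takes each persistent subgroup to a conjugate.
\end{defn}

These notions only depend on the outer class of $\varphi$. We check in Section~\ref{sec:raag} that the untwisted automorphisms of the Introduction are untwisted in this sense.

\begin{lem}\label{lem:closure}
Let $\varphi$ be untwisted.
\begin{enumerate}
\item Intersections and normalisers of persistent subgroups are persistent, and so is $\Delta^\perp$ for every $\Delta\sq\G$.
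\item If $P$ is persistent, then $\varphi(P^\perp)=\varphi(P)^\perp$.
\item If $R\sq\Lambda$ are persistent, then so is $\Lambda\cup R^\perp$.
\item For $P\in\Inv(\varphi)$, the restriction $\varphi|_P$ is untwisted. It is pure if $\varphi$ is pure.
\item There is a bounded integer $m\geq1$ such that $\varphi^m$ is pure.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(1) follows from Lemma~\ref{lem:par}. For part~(2), the parabolic subgroup $\varphi(P^\perp)$ is a complement to $\varphi(P)$ in $\varphi(P)\times\varphi(P)^\perp$, so it equals the second factor. For part~(3), a single conjugation makes both $\varphi^i(G_\Lambda)$ and $\varphi^i(G_R)$ standard. It makes $\varphi^i(G_{R^\perp})$ standard too, by part~(2). Part~(4) follows from part~(1) and Lemma~\ref{lem:par}(1), since links in $\Delta$ have the form $\Delta\cap\lk(v)$.

For part~(5), put $M=(2^n)!$ and let $\mathcal A_j$ be the set of persistent types for $\varphi^{M^j}$. Then $\mathcal A_j\sq\mathcal A_{j+1}$, and $\varphi^{M^{j+1}}$ preserves the conjugacy class of $G_\Delta$ for all $\Delta\in\mathcal A_j$. We have $\mathcal A_j=\mathcal A_{j+1}$ for some $j\leq2^n$, and then $\varphi^{M^{j+1}}$ is pure.
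\end{proof}

We write $\wh G=G\rtimes_\varphi\langle t\rangle$ for the mapping torus of $\varphi$.

\begin{lem}\label{lem:tree}
Let $\varphi$ be untwisted, and suppose that $\G$ is not a join. Let $\Lambda\neq\emptyset$ be maximal among the proper persistent subsets of $\G$, and suppose that some edge of $\G$ joins $\Lambda$ to its complement. Then there is a nonempty persistent set $R\sq\Lambda$ such that $\Omega=R\cup R^\perp$ is proper and persistent, and
\[G=G_\Lambda\ast_{G_{\Lambda\cap\Omega}}G_\Omega.\]
The vertices of the Bass--Serre tree $T$ are the parabolic subgroups of types $\Lambda$ and $\Omega$. The neighbours of a vertex $Q$ of type $\Lambda$ are the subgroups $N(K)$ with $K\leq Q$ parabolic of type $R$. If $\varphi$ is pure, then $\wh G$ acts on $T$ by conjugation.
\end{lem}
\begin{proof}
Let $x\notin\Lambda$ have a neighbour in $\Lambda$, and put $R=\lk(x)\cap\Lambda$. The set $\Lambda\cup R^\perp$ is persistent and contains $x$, so it equals $\G$. Hence $R\sq\lk(y)\cap\Lambda$ for all $y\notin\Lambda$. Exchanging $x$ and $y$, we get equality. This gives the splitting.

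Since $\G$ is not a join, $\Omega$ is proper. For the same reason, the persistent set $\Lambda\cup\Lambda^\perp$ is proper, so $\Lambda^\perp=\emptyset$. Both vertex groups are therefore self-normalising, and vertices can be identified with their stabilisers. The description of neighbours follows from Lemma~\ref{lem:par}(1). It is invariant under $\wh G$ when $\varphi$ is pure.
\end{proof}

Suppose now that $G$ is a right-angled Coxeter group. Its automorphism group is generated by graph automorphisms, transvections $u\mapsto uw$ with $\st(u)\sq\st(w)$, and partial conjugations \cite{CG12}. The latter conjugate one component of $\G\setminus\st(w)$ by $w$, and they generate a subgroup of finite index \cite{Tit88,Muh98}.

\begin{lem}\label{lem:cox}
Let $\varphi$ be any automorphism of a right-angled Coxeter group $G$.
\begin{enumerate}
\item There is a bounded integer $m\geq1$ such that $\varphi^m$ is pure.
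\item If $\G$ is connected and not complete, then $G$ acts without inversions on a tree whose vertex-stabilisers are proper persistent parabolic subgroups.
\item If $G$ has trivial centre, then $\varphi$ permutes its irreducible direct factors.
\end{enumerate}
\end{lem}
\begin{proof}
A partial conjugation by $w$ takes each $G_{\lk(v)}$ to a conjugate. This is clear if $w\in\st(v)$. Otherwise, $\lk(v)\setminus\st(w)$ lies in the component of $\G\setminus\st(w)$ containing $v$. Thus a bounded power of $\varphi$ is untwisted, and part~(1) follows from Lemma~\ref{lem:closure}(5).

For part~(2), let $\Sigma$ be a minimal separating set of vertices. Each vertex of $\Sigma$ has a neighbour in each component $C$ of $\G\setminus\Sigma$. Hence, if $u\in C\cup\Sigma$ and $\st(u)\sq\st(w)$, then $w\in C\cup\Sigma$. Also, $(C\cup\Sigma)\setminus\st(w)$ is connected for $w\notin C\cup\Sigma$. So transvections and partial conjugations take $G_{C\cup\Sigma}$ to a conjugate, while graph automorphisms permute the subgroups of this form. Finally, $G$ is the amalgam of the groups $G_{C\cup\Sigma}$ over $G_\Sigma$.

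For part~(3), if $\st(u)\sq\st(w)$ with $u,w$ in different factors, then $w$ is central. So transvections preserve each factor, as do partial conjugations.
\end{proof}

\subsection{Uniform families}

A family of groups is \emph{uniform} if there are constants $C_d$ such that each member has a classifying space with at most $C_d$ cells in each dimension $d$. For instance, the subgroups of a fixed finitely generated abelian group form a uniform family. Uniformity is preserved by direct products with boundedly many factors, and by passing to subgroups of bounded index.

Uniformity also passes from stabilisers to the acting groups, for actions on contractible simplicial complexes with boundedly many orbits of simplices, in which stabilisers fix their simplices pointwise \cite[Section~6.1]{Geo08}. This covers graphs of groups of bounded size.

The next lemma is a standard application of Smith theory. For a prime $p$, let $\beta_p(L)$ denote the total dimension of $H_*(L;\mathbb F_p)$.

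\begin{lem}\label{lem:smith}
Let $L$ have a finite-dimensional classifying space, and consider $L\rtimes\langle\tau\rangle$ with $\tau$ of order $p$. Then $\sum_y\beta_p(Z_L(y))\leq\beta_p(L)$, where $y$ runs over the $L$--conjugacy classes of elements of order $p$ in $L\tau$.
\end{lem}
\begin{proof}
Let $E$ be a finite-dimensional contractible free simplicial $L$--complex. The semidirect product acts on $E^p$ by Serre's construction \cite[VIII.3]{Bro82}, and each $y$ has fixed set homeomorphic to $E$. So $\Z/p$ acts on the classifying space $E^p/L$, and its fixed set is a disjoint union of classifying spaces for the centralisers $Z_L(y)$. Smith's inequality \cite[III.4.1]{Bre72} says that the total mod $p$ Betti number of this fixed set is at most that of $E^p/L$.
\end{proof}

\subsection{Free products}

Let $A=A_1\ast\dots\ast A_k$ with the $A_i$ nontrivial and freely indecomposable. Let $S$ be the Bass--Serre tree of the star of groups with trivial centre and leaves $A_i$. The \emph{Kurosh rank} $\kappa(H)$ of a subgroup $H\leq A$ is $b_1(S/H)$ plus the number of $H$--orbits of vertices with nontrivial $H$--stabiliser. Thus $H$ is a free product of $\kappa(H)$ groups, each infinite cyclic or a nontrivial vertex-stabiliser.

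\begin{thm}[Collins--Turner \cite{CT94}]\label{thm:CT}
For every automorphism $\psi$ of $A$, we have $\kappa(\Fix\psi)\leq k$.
\end{thm}

We need a consequence that involves all representatives of an outer class at once. The device of adding free generators is from \cite{BH92}.

\begin{lem}\label{lem:free}
Let $\Delta_1,\dots,\Delta_r$ be disjoint nonempty unions of components of $\G$, such that $\varphi$ takes each $B_i=G_{\Delta_i}$ to a conjugate. Let $\mathcal B$ be the set of conjugates of the $B_i$. Up to $G$--conjugacy, there are at most $2n$ pairs $(B,s)\in\mathcal B\times Gt$ such that $s$ normalises both $B$ and another element of $\mathcal B$.
\end{lem}
\begin{proof}
Form $G'$ from $G$ by replacing each free factor $B_i$ with $B_i\times\langle z_i\rangle$, where $z_i$ has infinite order. Then $G'$ has at most $n$ freely indecomposable factors. For $B=gB_ig^{-1}$, the element $z_B=gz_ig^{-1}$ is well defined. The conjugation action of $\wh G$ on $G$ extends to $G'$, with $s$ taking $z_B$ to $z_{sBs^{-1}}$. The retraction $\rho\colon G'\to G$ killing the $z_i$ is equivariant.

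Consider finitely many pairwise non-conjugate pairs as in the statement. After conjugating, their second entries are pairwise non-conjugate elements $s_1,\dots,s_k$, with $s_j$ occurring in $N_j$ pairs. Let $\alpha_j$ be the automorphism of $G'$ given by $s_j$, and put $\kappa_j=\kappa(\Fix\alpha_j)$.

If $s_j$ normalises $B$, then $z_B\in\Fix\alpha_j$. So $\Fix\alpha_j$ contains two nontrivial elliptic elements fixing different vertices, and $\kappa_j\geq2$. If $h\in\Fix\alpha_j$ takes the vertex fixed by $z_B$ to the one fixed by $z_{B'}$, then $\rho(h)$ conjugates $(B,s_j)$ to $(B',s_j)$. Hence $\kappa_j\geq N_j$.

Write $s_j=g_js_1$. Let $G''=G'\ast\langle y_2\rangle\ast\dots\ast\langle y_k\rangle$, with infinite cyclic new factors, and set $y_1=1$. Define an automorphism $\psi$ of $G''$ by $\psi|_{G'}=\alpha_1$ and $\psi(y_j)=y_jg_j$. Then
\[\Fix\psi\cap y_jG'y_j^{-1}=y_j(\Fix\alpha_j)y_j^{-1}.\]
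Let $S'\sq S''$ be the trees of $G'$ and $G''$. Distinct $G''$--translates of $S'$ are disjoint. If $h\in\Fix\psi$ takes $y_iS'$ to $y_jS'$, then $x=y_j^{-1}hy_i$ lies in $G'$ and $\alpha_1(x)=g_j^{-1}xg_i$. This gives $s_j\rho(x)=\rho(x)s_i$, so $i=j$.

Thus the graphs $S'/\Fix\alpha_j$ embed disjointly in $S''/\Fix\psi$. Theorem~\ref{thm:CT} yields $\sum\kappa_j\leq n+k-1$. Therefore $\sum N_j\leq2\sum(\kappa_j-1)\leq2n$.
\end{proof}

\section{The main theorem}\label{sec:main}

Call an automorphism of $G$ \emph{admissible} if it is untwisted, or if all vertex groups of $G$ have order $2$. Admissibility passes to powers, and to restrictions to invariant parabolic subgroups.

\begin{thm}\label{thm:main}
Let $G$ be a graph product of finitely generated abelian groups over a finite graph, and let $\varphi$ range over its admissible automorphisms.
\begin{enumerate}
\item The number of $\Fix\varphi$--orbits in $\Inv(\varphi)$ is bounded.
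\item The groups $\Fix\varphi$ form a uniform family.
\end{enumerate}
\end{thm}

The heart of the proof is part~(1) for pure automorphisms, which is Proposition~\ref{prop:orbits}. Until that is proved, we assume that $\varphi$ is pure.

For $s\in Gt\sq\wh G$, let $\Inv(s)$ be the set of parabolic subgroups normalised by $s$. By Lemma~\ref{lem:closure}, it is closed under intersections, normalisers and $P\mapsto P^\perp$.

\begin{defn}
An \emph{atom} of $s$ is a minimal nontrivial element $P$ of $\Inv(s)$. It is \emph{exceptional} if $P\not\leq N(Q)$ for some $Q\in\Inv(s)$.

Two pairs $(P,s)$ and $(P',s')$, with $P\in\Inv(s)$ and $P'\in\Inv(s')$, are \emph{equivalent} if there is $g\in G$ with $gPg^{-1}=P'$ and $gsg^{-1}\in s'(P')^\perp$. The equivalence class $[P,s]$ is the \emph{label} of the pair.
\end{defn}

If $P$ is an atom and $Q\in\Inv(s)$, then $P\leq Q$ or $P\cap Q=1$. Hence distinct non-exceptional atoms $P,P'$ of $s$ satisfy $P'\leq P^\perp$. In particular, their types are disjoint, so
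\begin{equation}\label{eq:atoms}
\text{each $s\in Gt$ has at most $n$ non-exceptional atoms.}
\end{equation}

\begin{prop}\label{prop:atoms}
As $s$ ranges over $Gt$ and $P$ ranges over the exceptional atoms of $s$, the number of labels $[P,s]$ is bounded.
\end{prop}
\begin{proof}
We argue by induction on $n$. If $n=1$, there are no exceptional atoms.

We first record two ways of using the inductive hypothesis. Let $P$ be an atom of $s$ with $P\leq V$ for some proper $V\in\Inv(s)$. After conjugating, $V$ is one of at most $2^n$ standard subgroups. The group $\wh V=N_{\wh G}(V)/V^\perp$ is the mapping torus of a pure automorphism of $V$, and $P$ is an atom of the image $s_V$ of $s$. As $V^\perp\leq P^\perp$, the label of $(P,s_V)$ in $\wh V$ determines $[P,s]$. So $[P,s]$ lies in a bounded set in each of the following situations.
\begin{enumerate}
\item[(a)] There is $Q'\in\Inv(s)$ with $Q'\leq V$ and $P\not\leq N(Q')$. Then $P$ is exceptional for $s_V$.
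\item[(b)] The label $[V,s]$ lies in a bounded set. This label determines $s_V$ up to $V$--conjugacy, and the atoms of a given $s_V$ have boundedly many labels, by induction and \eqref{eq:atoms}.
\end{enumerate}

Now let $P$ be an exceptional atom of $s$, of type $\Delta$, and choose $Q_0\in\Inv(s)$ with $P\not\leq N(Q_0)$. If $\G$ is a join, then $G=G_1\times G_2$ with $G_1,G_2\in\Inv(s)$ proper. The atom $P$ lies in one factor, say $G_1$, and (a) applies with $V=G_1$ and $Q'=Q_0\cap G_1$. So assume that $\G$ is not a join.

Let $\Lambda$ be a maximal proper persistent set containing the type of $N(Q_0)$. There are at most $2^n$ choices for $\Lambda$, so we regard it as fixed. There is a unique parabolic subgroup $Q$ of type $\Lambda$ containing $N(Q_0)$. Hence $Q\in\Inv(s)$, by purity. If $P\leq Q$, then (a) applies with $V=Q$ and $Q'=Q_0$. So assume that $P\cap Q=1$.

\smallskip
\noindent{\bf Case 1:} \emph{some edge of $\G$ joins $\Lambda$ to its complement.}
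Let $T$ be the tree of Lemma~\ref{lem:tree}. The element $s$ fixes its vertex $Q$.

Suppose that $P$ fixes no vertex of $T$. Then $\Delta$ lies in neither $\Lambda$ nor $\Omega$, so it meets both. The minimal subtree of $G_\Delta$ is the orbit of the base edge, whose endpoints have $G_\Delta$--stabilisers $G_{\Delta\cap\Lambda}$ and $G_{\Delta\cap\Omega}$. Thus every vertex of the minimal subtree of $P$ has nontrivial $P$--stabiliser. This subtree is $s$--invariant, so $s$ fixes its vertex $V$ nearest to $Q$. Then $P\cap V\in\Inv(s)$ is nontrivial and proper in $P$, a contradiction.

So $P$ fixes a vertex. Let $V\neq Q$ be the $P$--fixed vertex nearest to $Q$, and let $e$ be the first edge from $V$ towards $Q$. Then $s$ fixes $V$ and $e$, and $P\cap G_e=1$. If $P\not\leq N(G_e)$, then (a) applies. Otherwise, $P$ lies in the proper subgroup $W=G_e^\perp\in\Inv(s)$. The group $G$ is transitive on edges, and the elements of $Gt$ fixing $e$ form one coset of $G_e\leq W^\perp$. Hence there is only one possibility for $[W,s]$, and (b) applies.

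\smallskip
In the remaining cases, $\Lambda$ is a union of components of $\G$. Thus $G_\Lambda$ is a free factor, and distinct conjugates of $G_\Lambda$ intersect trivially.

\smallskip
\noindent{\bf Case 2:} \emph{$\Delta$ meets both $\Lambda$ and its complement.}
We show that this cannot occur. Put $\Xi=\Delta\cap\Lambda$. By purity and Lemma~\ref{lem:par}(1), some element of $Gt$ normalises both $G_\Delta$ and $G_\Xi$. As $G_\Xi\neq1$, it also normalises $G_\Lambda$. So $\Lambda\cup\Delta$ is persistent, and it equals $\G$ by maximality. Hence $G=G_\Lambda\ast_{G_\Xi}G_\Delta$, and both vertex groups are self-normalising.

In the Bass--Serre tree, a vertex of type $\Lambda$ and one of type $\Delta$ are adjacent exactly when their stabilisers intersect nontrivially. Indeed, a longer geodesic between them contains two vertices of type $\Lambda$. So $\wh G$ acts on this tree. The element $s$ fixes the vertices $P$ and $Q$, hence also an edge at $P$. The stabiliser of this edge lies in $\Inv(s)$ and has type $\Xi$. This contradicts the minimality of $P$.

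\smallskip
\noindent{\bf Case 3:} \emph{$\Delta$ is contained in $\Lambda$ or disjoint from it.}
If $\Delta\sq\Lambda$, put $\Delta^+=\Lambda$. Otherwise, let $\Delta^+$ be the union of the components of $\G$ that meet $\Delta$, which is disjoint from $\Lambda$.

We check that $\Delta^+$ is persistent in the second case. Let $s_0\in Gt$ normalise $G_\Delta$, and let $C\sq\Delta^+$ be a component with at least two vertices. Both $C$ and $C\cap\Delta$ are persistent. So $s_0G_{C\cap\Delta}s_0^{-1}=gG_{C\cap\Delta}g^{-1}$ for some $g\in G_\Delta$, which forces $s_0G_Cs_0^{-1}=gG_Cg^{-1}\leq G_{\Delta^+}$. The other components of $\Delta^+$ lie in $\Delta$. The same argument applies to $s_0^{-1}$, so $s_0$ normalises $G_{\Delta^+}$.

In both cases, let $B$ be the unique conjugate of $G_{\Delta^+}$ containing $P$. Then $B$ is proper, $B\in\Inv(s)$ and $B\neq Q$. Apply Lemma~\ref{lem:free} to the family $\{\Lambda,\Delta^+\}$. It shows that $[B,s]$ lies in a bounded set, so (b) applies.
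\end{proof}

We now pass from atoms to arbitrary invariant subgroups.

\begin{prop}\label{prop:orbits}
For pure $\varphi$, the number of $\Fix\varphi$--orbits in $\Inv(\varphi)$ is bounded.
\end{prop}
\begin{proof}
Let $s\in Gt$ and $P\in\Inv(s)$, and put $N=N(P)$. Choose a maximal sequence of atoms $P_1,\dots,P_k\leq N$ of $s$ with $P_j\leq P_i^\perp$ for $i\neq j$. Then $k\leq n$. We have $N\cap\bigcap_iP_i^\perp=1$, as this element of $\Inv(s)$ would otherwise contain a further atom.

We claim that the type of $P$ and the labels $[P_i,s]$ determine $(P,s)$ up to $G$--conjugacy. Suppose that $(P',s')$, with atoms $P_i'$, gives the same data. After conjugating, $P'=P$. We can then arrange $P_i'=P_i$ for $i=1,\dots,k$ in turn, conjugating by an element of $N\cap P_1^\perp\cap\dots\cap P_{i-1}^\perp$ as in Lemma~\ref{lem:par}(1).

Since $N(P_i)=P_i\times P_i^\perp$, equality of labels gives $g_i\in P_i$ with $g_isg_i^{-1}\in s'P_i^\perp$. Put $g=g_1\cdots g_k\in N$. Then $(s')^{-1}gsg^{-1}$ lies in every $P_i^\perp$. It also normalises $P$, so it lies in $N$. Hence it is trivial, which proves the claim.

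Take $s=t$. By Proposition~\ref{prop:atoms} and \eqref{eq:atoms}, the atoms of $t$ have boundedly many labels. So there are boundedly many conjugacy classes of pairs $(P,t)$. As $\Fix\varphi$ is the centraliser of $t$ in $G$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n\leq1$ being clear. Write $H=\Fix\varphi$. By induction, the groups $H\cap V$, for proper $V\in\Inv(\varphi)$, form a uniform family.

\smallskip
\noindent{\bf Step 1:} \emph{part~(2) holds if $\G$ is disconnected or a join.}
Let $\G$ be disconnected. By Theorem~\ref{thm:CT}, $H$ is a free product of at most $n$ groups. Each is infinite cyclic or has the form $H\cap B\neq1$, where $B$ is conjugate to the subgroup of a component and is not infinite cyclic. Then $\varphi(B)$ is a subgroup of the same kind meeting $B$ nontrivially. So $B\in\Inv(\varphi)$, and induction applies.

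Let $\G$ be a join. Suppose first that $G$ is a right-angled Coxeter group with centre $Z\neq1$. Then $G=Z\times G'$ with $G'$ a smaller right-angled Coxeter group, and $\varphi$ induces an automorphism $\varphi'$ of $G'$. The group $H$ is the kernel of the homomorphism $Z\times\Fix\varphi'\to Z$ given by $g\mapsto g^{-1}\varphi(g)$. So it has bounded index in $Z\times\Fix\varphi'$, and induction applies.

In all other cases, $\varphi$ permutes the irreducible factors $G_i$ of the join. For Coxeter groups this is Lemma~\ref{lem:cox}(3). For untwisted $\varphi$, the $G_i$ are persistent and are the minimal nontrivial normal parabolic subgroups. Hence $H$ is isomorphic to a product of groups $\Fix(\varphi^\ell|_{G_i})$, one for each cycle of factors, where $\ell$ is the length of the cycle. Induction applies again.

\smallskip
\noindent{\bf Step 2:} \emph{the theorem holds for pure $\varphi$.}
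Part~(1) is Proposition~\ref{prop:orbits}. For part~(2), we can assume that $\G$ is connected and not a join. Links are then nonempty, proper and persistent, so Lemma~\ref{lem:tree} provides a $\wh G$--tree $T$. The action has no inversions.

Suppose that $t$ fixes a vertex. Then $H$ acts on the fixed subtree of $t$, with stabilisers of the form $H\cap V$ for proper $V\in\Inv(\varphi)$. There are boundedly many orbits of vertices, by Proposition~\ref{prop:orbits}. The $t$--fixed edges at a vertex $Q$ of type $\Lambda$ correspond to the elements of $\Inv(\varphi|_Q)$ of type $R$. These form boundedly many $(H\cap Q)$--orbits, by the same proposition. So $H$ is the fundamental group of a graph of groups of bounded size, whose vertex and edge groups lie in a uniform family.

Otherwise, $t$ has an axis, which $H$ preserves. Its pointwise stabiliser $K\leq G$ is a proper element of $\Inv(\varphi)$ normalised by $H$. If $K\neq1$, then $N(K)$ is proper because $\G$ is not a join, and induction applies to $H\leq N(K)$. If $K=1$, then $H$ embeds in the infinite dihedral group, which leaves four isomorphism types.

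\smallskip
By Lemmas~\ref{lem:closure}(5) and~\ref{lem:cox}(1), every admissible $\varphi$ has a pure power $\varphi^m$ with $m$ bounded. We finish by a second induction, on $m$. Let $p$ be a prime dividing $m$, and assume the theorem for $\varphi^p$. Put $J=\Fix\varphi^p$ and form $J\rtimes\langle\tau\rangle$, where $\tau$ has order $p$ and acts as $\varphi$. Then $H=Z_J(\tau)$. Fix a characteristic finite-index subgroup $G_0\leq G$ with a finite-dimensional classifying space. One exists because $G$ is finitely generated and has finite virtual cohomological dimension.

\smallskip
\noindent{\bf Step 3:} \emph{part~(1) holds for $\varphi$, and $\beta_p(H\cap G_0)$ is bounded.}
Let $P\in\Inv(\varphi)$. The groups $J_P=J\cap N(P)$ form a uniform family, by one of the two inductive hypotheses. Hence $L=J_P\cap G_0$ has bounded $\beta_p$, since its index in $J_P$ and its cohomological dimension are bounded. The set $J_P\tau$ is a union of boundedly many cosets of $L$. Apply Lemma~\ref{lem:smith} to each of these cosets that contains an element of order $p$. It shows that $J_P\tau$ contains boundedly many $J_P$--conjugacy classes of such elements. Taking $P=G$, it also bounds $\beta_p(H\cap G_0)$.

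If $h\in J$ and $hPh^{-1}\in\Inv(\varphi)$, then $h^{-1}\tau h=h^{-1}\varphi(h)\tau$ is an element of order $p$ in $J_P\tau$. Suppose that $h'$ is another such element, and that $h^{-1}\tau h=(h'u)^{-1}\tau(h'u)$ with $u\in J_P$. Then $h'uh^{-1}$ lies in $H$ and conjugates $hPh^{-1}$ to $h'P(h')^{-1}$. So each $J$--orbit in $\Inv(\varphi^p)$ meets $\Inv(\varphi)$ in boundedly many $H$--orbits. Part~(1) for $\varphi$ now follows from part~(1) for $\varphi^p$.

\smallskip
\noindent{\bf Step 4:} \emph{part~(2) holds for $\varphi$.}
By Step~1, we can assume that $\G$ is connected and not a join. By Lemma~\ref{lem:tree} or Lemma~\ref{lem:cox}(2), $G$ acts without inversions on a tree $T$ whose vertex- and edge-stabilisers are proper persistent parabolic subgroups. The element $t$ need not act on $T$. For each vertex or edge $c$, set
\[\pi(c)=\bigcap_{i\in\Z}\varphi^i(G_c).\]
This is the largest element of $\Inv(\varphi)$ fixing $c$. It contains $H\cap G_c$, and the map $\pi$ is $H$--equivariant.

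Let $U\sq T$ be the subforest of cells with $\pi(c)\neq1$. Cells outside $U$ have trivial $H$--stabiliser. Collapsing the components of $U$, we obtain
\[H=F\ast H_1\ast H_2\ast\cdots,\]
where $F$ is free and the $H_j$ are the stabilisers of orbit representatives of components of $U$. The image of $H\cap G_0$ in $F$ has finite index, so the rank of $F$ is at most $\beta_p(H\cap G_0)$. This is bounded by Step~3.

Let $\mathcal P$ be the poset of nontrivial elements of $\Inv(\varphi)$ that fix a vertex of $T$. The map $\pi$ from the face poset of $U$ to $\mathcal P$ is order-reversing. For $P\in\mathcal P$, the cells with $\pi(c)\geq P$ form the fixed subtree of $P$, which is contractible. By Quillen's fibre lemma \cite[Proposition~1.6]{Qui78}, $\pi$ induces a homotopy equivalence from $U$ to the order complex $|\mathcal P|$. Thus the components of $|\mathcal P|$ are contractible, and they correspond $H$--equivariantly to those of $U$.

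There are boundedly many $H$--orbits of chains $P_0<\dots<P_k$ in $\mathcal P$. Indeed, $k<n$, and part~(1) gives boundedly many choices for $P_k$ up to $H$, then for $P_{k-1}$ up to $H\cap P_k$, and so on. The stabiliser of the chain is $H\cap\bigcap_iN(P_i)$, and $\bigcap_iN(P_i)$ is a proper element of $\Inv(\varphi)$ because $\G$ is not a join. So these stabilisers form a uniform family. It follows that the $H_j$ are bounded in number and form a uniform family. Hence so do the groups $H$.
\end{proof}

\section{Right-angled Artin groups}\label{sec:raag}

The group $\mathrm{Aut}(A_\G)$ is generated by inversions, graph automorphisms, partial conjugations, and the transvections $v\mapsto vw$ with $v\neq w$ and $\lk(v)\sq\st(w)$ \cite{Ser89,Lau95}.

\begin{proof}[Proof of Theorem~\ref{thmintro}]
The Coxeter case is contained in Theorem~\ref{thm:main}. For the Artin case, it suffices to check that each generator of the untwisted group permutes the conjugacy classes of the subgroups $A_{\lk(u)}$. This is clear for inversions and graph automorphisms. Partial conjugations are treated as in Lemma~\ref{lem:cox}(1). Finally, consider $v\mapsto vw$ with $v,w$ non-adjacent, so that $\lk(v)\sq\lk(w)$. If $v\in\lk(u)$, then $w\in\lk(u)$. So this transvection preserves $A_{\lk(u)}$.
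\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro}]
Clearly (2) implies (1). To see that (1) implies (3), suppose that $\st(v)\subsetneq\st(w)$, and pick $u\in\st(w)\setminus\st(v)$. Let $\varphi$ be the transvection $v\mapsto vw$. It fixes all the elements $v^iuv^{-i}$. Abelianising shows that each element of $\Fix\varphi$ has exponent sum zero in $v$. So the retraction onto the free group $\langle u,v\rangle$ maps $\Fix\varphi$ onto the normal closure of $u$, which is not finitely generated.

Now assume (3). Group the vertices of $\G$ into classes with equal stars. This expresses $A_\G$ as a graph product of free abelian groups, one for each class. We check that all generators of $\mathrm{Aut}(A_\G)$ permute the conjugacy classes of link subgroups of this graph product.

By (3), a transvection $v\mapsto vw$ with $v,w$ adjacent has $\st(v)=\st(w)$. Like an inversion, it is then an automorphism of a single vertex group, and it preserves every link subgroup. Graph automorphisms permute the classes. Partial conjugations and the remaining transvections are treated as in the previous proof. Thus every automorphism of $A_\G$ is untwisted in the sense of Definition~\ref{defn:untw}, and (2) follows from Theorem~\ref{thm:main}.
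\end{proof}

\end{document}
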